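\documentclass[11pt]{article}
\usepackage[body={16cm,230mm}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Diagonal form factors of the 2D Ising model and the Toda relation:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mangazeev and Guttmann found a Toda-type recurrence for the $\lambda$-extended
diagonal correlations of the square lattice Ising model. Their derivation uses
B\"acklund transformations of Painlev\'e VI, and assumes that the form factor series
solve that equation for every $\lambda$. We prove the recurrence directly from the
form factor integrals, for all complex $\lambda$ and on both sides of the critical
temperature. The series are summed to a determinant whose entries obey two linear
differentiation formulae, and the recurrence is then the Desnanot--Jacobi identity.
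Only Cauchy's theorem and classical facts about determinants are used.
\end{abstract}

\section{Introduction}

The square lattice Ising model in zero field has been a testing ground for exact
methods since the work of Onsager \cite{On} and Yang \cite{Ya}. Wu, McCoy, Tracy and
Barouch \cite{WMTB} expanded its pair correlations in form factors. Giving the
$n$-particle term the weight $\lambda^n$ produces the $\lambda$-extended correlation
functions, which reduce to the physical ones at $\lambda=1$.

We consider the symmetric ferromagnet with coupling $J$, and put
\begin{equation}
s=\begin{cases}\sinh(2J/k_BT), & T>T_c,\\ 1/\sinh(2J/k_BT), & T<T_c,\end{cases}
\qquad k=s^2,\qquad t=s^4,
\end{equation}
so that $0<t<1$. The $\lambda$-extension of $\langle\sigma_{0,0}\sigma_{N,N}\rangle$
is written $C_N^+(t)$ above $T_c$ and $C_N^-(t)$ below $T_c$. It is defined in
(\ref{series})--(\ref{ff}) below.

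Jimbo and Miwa \cite{JM} connected the diagonal correlations with Painlev\'e VI, and
Boukraa et al.\ \cite{Hol} found by series calculations that the connection persists
for the form factor series with any $\lambda$. Taking this as given, Mangazeev and
Guttmann \cite{MG} applied Okamoto's theory \cite{Ok} to obtain a recurrence in $N$,
and fixed its constant from expansions at $t=0$. Witte and Forrester \cite{WF} later
wrote the low temperature series as a discrete Fredholm determinant, but left open
the verification that it solves Painlev\'e VI for general $\lambda$. McCoy \cite{Mc}
used the recurrence to derive connection formulae at $t=1$.

Here we prove the main result of \cite{MG} with no Painlev\'e theory and no
assumption. \emph{For every $\lambda\in\mathbb C$ the series defining $C_N^\pm(t)$
converge, and for $N=1,2,\ldots$ and either sign}
\begin{equation}\label{toda}
t\frac{d^2}{dt^2}\log C_N^\pm+\frac{d}{dt}\log C_N^\pm+\frac{N^2}{(1-t)^2}
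=\frac{N^2-\frac14}{(1-t)^2}\,\frac{C_{N+1}^\pm\,C_{N-1}^\pm}{(C_N^\pm)^2}.
\end{equation}
\emph{At zeros of $C_N^\pm$ the relation is understood with both sides multiplied by
$(C_N^\pm)^2$.}

The ingredients have the following precedents. The contour integrals reached in
section 2 are those of Lyberg and McCoy \cite{LM}. That their series agrees term by
term with that of \cite{WMTB} is noted in \cite{Mc} as not having been demonstrated
explicitly, so we include a proof. Its key step, retaining only the even part of the
integrand, was used by Bugrij \cite{Bu} for row correlations. At low temperature the
determinant of section 3 is that of Geronimo--Case and Borodin--Okounkov
\cite{GC,BO}, with $\lambda$ inserted as in \cite{WF}. Passing between it and the
integrals by Cauchy's determinant is standard (see \cite{TW}), and an auxiliary
variable for the odd form factors appears in \cite{WF}. The matrix is a case of the
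discrete hypergeometric kernel, whose contour integrals and difference equations are
studied in \cite{BOl}.

Deducing a Toda equation from the Desnanot--Jacobi identity goes back to Darboux
\cite{Da}; see also \cite{KMNOY}. Toda equations for other Fredholm determinants are
obtained from linear relations for the kernel in \cite{MQR,DS}, and from a discrete
Riemann--Hilbert problem in \cite{CR}. What we add is the pair of formulae
(\ref{d1})--(\ref{d2}), with their high temperature companions, which lets Darboux's
argument be applied to the Ising form factors in both regimes at once.

Section 2 turns the form factors into contour integrals, and section 3 sums them to a
determinant. Section 4 differentiates its entries. Relation (\ref{toda}) is proved in
section 5, and section 6 contains some closing remarks.

\section{Form factors on the diagonal}

For $N\ge0$ the $\lambda$-extended diagonal correlations are \cite{ONGP,MG}
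\begin{equation}\label{series}
C_N^-=(1-t)^{1/4}\Bigl(1+\sum_{q\ge1}\lambda^{2q}\hat C_N^{(2q)}\Bigr),\qquad
C_N^+=s^{-1}(1-t)^{1/4}\sum_{q\ge0}\lambda^{2q+1}\hat C_N^{(2q+1)},
\end{equation}
\begin{equation}\label{ff}
\hat C_N^{(n)}=\frac1{n!}\int_{[-\pi,\pi]^n}
\cos\Bigl(N\sum_i\omega_i\Bigr)\prod_{i<j}h_{ij}^2\;
\prod_{i=1}^n\frac{e^{-N\gamma_i}\,d\omega_i}{2\pi\sinh\gamma_i},\qquad
h_{ij}=\frac{\sin\frac12(\omega_i-\omega_j)}{\sinh\frac12(\gamma_i+\gamma_j)},
\end{equation}
where $\gamma_i>0$ and $\cosh\gamma_i+\cos\omega_i=s+s^{-1}$. To treat the two regimes
together we set
\[
\ep=0\ \text{ for } T<T_c,\qquad \ep=1\ \text{ for } T>T_c,\qquad
n=p+q,\qquad p=q+\ep .
\]
We write $\Delta(a)=\prod_{i<j}(a_j-a_i)$ and $[dz]=dz/(2\pi\ii)$. All circles are
positively oriented.

The symmetry $\omega\to-\omega$ allows us to replace the cosine in (\ref{ff}) by an
exponential. This suggests the variables
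\[
z=e^{-\gamma+\ii\omega},\qquad R=\sinh\gamma+\ii\sin\omega .
\]
We have $R^2+z+z^{-1}=(\cosh\gamma+\cos\omega)^2-2$ and
$d\gamma/d\omega=\sin\omega/\sinh\gamma$, so
\begin{equation}\label{R}
R^2=k+k^{-1}-z-z^{-1}=\frac{(1-kz)(1-k/z)}{k},\qquad
\frac{d\omega}{2\pi\sinh\gamma}=\frac{[dz]}{zR}.
\end{equation}
Next let $\gamma_\pm=\frac12(\gamma_1\pm\gamma_2)$ and
$\omega_\pm=\frac12(\omega_1\pm\omega_2)$. By definition
$\sin\omega_-=h_{12}\sinh\gamma_+$. The relation between $\gamma$ and $\omega$ gives
$\sinh\gamma_+\sinh\gamma_-=\sin\omega_+\sin\omega_-$, that is,
$\sinh\gamma_-=h_{12}\sin\omega_+$. Hence
\[
R_1-R_2=2\cosh\gamma_+\sinh\gamma_-+2\ii\cos\omega_+\sin\omega_-
=2\ii\,h_{12}\sinh(\gamma_+-\ii\omega_+),
\]
and therefore $h_{12}^2=-z_1z_2(R_1-R_2)^2/(1-z_1z_2)^2$.

Since $\operatorname{Re}R>0$, the curve $z(\omega)$ lies in the unit disc slit along
$[0,k]$, and $R=R(z)$ is the principal square root of (\ref{R}), which is holomorphic
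there. The curve winds once around the slit, so we may move it to a circle
$|z|=\rho$ with $k<\rho<1$. As $n(n-1)/2$ has the parity of $q$, we get
\begin{equation}\label{one}
\hat C_N^{(n)}=\frac{(-1)^q}{n!}\oint
\frac{\Delta(R_1,\ldots,R_n)^2}{\prod_{i<j}(1-z_iz_j)^2}
\prod_{i=1}^n\frac{z_i^{N+n-2}\,[dz_i]}{R_i}.
\end{equation}

Now expand the Vandermonde determinant by Laplace's rule, separating its $p$ even
powers from its $q$ odd powers:
\[
\Delta(R_1,\ldots,R_n)=\sum_{|I|=q}\pm\,
\Delta(R_i^2:i\notin I)\,\Delta(R_i^2:i\in I)\prod_{i\in I}R_i .
\]
On squaring, the cross terms $I\ne I'$ integrate to zero. Indeed, for
$i\in I\setminus I'$ such a term is $R_i$ times a polynomial in $R_i^2$ of degree at
most $n-2$. By (\ref{R}), the integrand in (\ref{one}) is then holomorphic in
$|z_i|<1$.

The $\binom nq$ remaining terms have equal integrals. Call the variables outside $I$
$x_1,\ldots,x_p$ and those in $I$ $y_1,\ldots,y_q$. Using
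$R(z)^2-R(z')^2=(z-z')(1-zz')/(zz')$ we find
\begin{equation}\label{two}
\hat C_N^{(n)}=\frac{(-1)^q}{p!\,q!}\oint\Omega^2\,
\prod_{i=1}^p\frac{x_i^{N-\ep}\,[dx_i]}{R(x_i)}
\prod_{j=1}^q y_j^{N+\ep}R(y_j)\,[dy_j],\qquad
\Omega=\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(1-x_iy_j)}.
\end{equation}

\section{A determinant for $C_N^\pm(t)$}

We denote by $(v_i\,|\,a_{ij})$ the matrix $(a_{ij})$ with the column $(v_i)$ placed
in front when $\ep=1$, and the matrix $(a_{ij})$ alone when $\ep=0$. Cauchy's
determinant formula says that $\Omega=\det\bigl(1/(1-x_iy_j)\bigr)$ when $p=q$.
Applying it with an additional variable $y_0=a$ when $\ep=1$, we have in both cases
\begin{equation}\label{cauchy}
\det\Bigl(\frac1{1-ax_i}\,\Big|\,\frac1{1-x_iy_j}\Bigr)
=\Omega\,\Bigl(\frac{\prod_j(y_j-a)}{\prod_i(1-ax_i)}\Bigr)^{\ep}.
\end{equation}

For one factor $\Omega$ in (\ref{two}) we take $a=0$ and, if $\ep=1$, subtract the
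first column from the others. The Cauchy--Binet formula then gives
\begin{equation}\label{first}
\Omega\prod_ix_i^{N-\ep}\prod_jy_j^N
=\det\Bigl(x_i^{N-1}\,\Big|\,\sum_{l\ge N}x_i^ly_j^l\Bigr)
=\sum_{|S|=q}\det(x_i^l)_{l\in S^*}\,\det(y_j^l)_{l\in S}.
\end{equation}
Here and below $S$ runs over finite subsets of $\{N,N+1,\ldots\}$, listed in
increasing order. We put $S^*=S$ if $\ep=0$ and $S^*=\{N-1\}\cup S$ if $\ep=1$. For
the other factor we take $a=k$:
\begin{equation}\label{second}
\Omega\,\frac{\prod_jy_j^{\ep}R(y_j)}{\prod_iR(x_i)}
=\det\Bigl(\frac1{R(x_i)}\,\Big|\,G(x_i,y_j)\Bigr),\qquad
G(x,y)=\frac{(1-kx)^{\ep}R(y)}{(1-k/y)^{\ep}R(x)(1-xy)}.
\end{equation}
The integrand of (\ref{two}) is the product of (\ref{first}) and (\ref{second}), and
the series in (\ref{first}) converges uniformly on the contours. Because
(\ref{second}) is antisymmetric in the $x$'s and in the $y$'s, the two determinants on
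the right of (\ref{first}) may be replaced by $p!\,q!$ times their diagonal terms.
Integrating row by row and column by column, we obtain
\begin{equation}\label{minors}
\hat C_N^{(n)}=(-1)^q\sum_{|S|=q}\det\Bigl(\oint\frac{x^i[dx]}{R(x)}\,\Big|\,
\oint\!\!\oint x^iy^jG(x,y)[dx][dy]\Bigr)_{i\in S^*,\,j\in S}.
\end{equation}

To express the entries through $t$, we introduce the following functions on
$|t|<|\xi|<|\eta|<1$, with principal branches, and their Laurent coefficients:
\begin{equation}\label{phi}
\phi(z)=\frac{(1-z)^{\ep-1/2}}{(1-t/z)^{1/2}},\qquad
\Phi=\frac{\phi(\xi)}{\phi(\eta)\,(\eta-\xi)}
=\sum_{i,j\in\mathbb Z}K_{ij}(t)\,\xi^{-i-1}\eta^j,
\end{equation}
\begin{equation}\label{psi}
\Psi=\frac{(1-t)^{1/2}}{(1-\xi)^{1/2}(1-t/\xi)^{1/2}}
=\sum_{i\in\mathbb Z}u_i(t)\,\xi^{-i-1}.
\end{equation}
The substitution $x=\xi/k$, $y=k/\eta$ turns $1/R(x)$ into $s(1-t)^{-1/2}\Psi$ and
$G$ into $\eta\Phi$. So the two kinds of entries in (\ref{minors}) are
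$s(1-t)^{-1/2}k^{-i-1}u_i$ and $k^{j-i}K_{ij}$. Taking these factors out of the rows
and columns and inserting the result in (\ref{series}), we arrive at
\begin{equation}\label{Ctau}
C_N^\pm=(\lambda t^{-N/2})^{\ep}\,(1-t)^{1/4-\ep/2}\,\tau_N,\qquad
\tau_N=\sum_S(-\lambda^2)^{|S|}\det(u_i\,|\,K_{ij})_{i\in S^*,\,j\in S}.
\end{equation}

This series converges absolutely and defines a holomorphic function in $|t|<1$. To
see this, fix $r<1$ and let $|t|\le r^3$. Cauchy's estimates on $|\xi|=r^2$,
$|\eta|=r$ give $|K_{ij}|\le c\,r^{2i-j}$ and $|u_i|\le c\,r^{2i}$, with $c$ depending
only on $r$. By Hadamard's inequality a minor with $|S|=q$ is at most
$r^{-2}c^{\,p}p^{p/2}\prod_{l\in S}r^l$ in modulus. The last product sums over
$|S|=q$ to at most $(1-r)^{-q}/q!$, which gives uniform convergence for each
$\lambda$.

Finally we reduce $\tau_N$ to finite determinants. In (\ref{phi}) and (\ref{psi})
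negative powers of $\xi$ come only from $(1-t/\xi)^{-1/2}$. Hence
\begin{equation}\label{order}
K_{ij}=O(t^{i+1}),\qquad u_i=O(t^{i+1})\qquad (i\ge0,\ t\to0).
\end{equation}
Modulo $t^{L+1}$ we may therefore discard the sets $S$ with an element greater than
$L$. The other terms are the expansion in $\lambda^2$ of a single determinant:
\begin{equation}\label{finite}
\tau_N\equiv\det(u_i\,|\,M_{ij})_{N-\ep\le i\le L,\ N\le j\le L}\pmod{t^{L+1}},
\qquad M_{ij}=\delta_{ij}-\lambda^2K_{ij}.
\end{equation}

\section{Differentiation formulae}

The two infinitesimal M\"obius maps that fix $\{1,\infty\}$ and $\{0,1\}$, acting on
$t$, $\xi$ and $\eta$ together, are
\[
V_1=(1-t)\partial_t+(1-\xi)\partial_\xi+(1-\eta)\partial_\eta,\qquad
V_2=t(1-t)\partial_t+\xi(1-\xi)\partial_\xi+\eta(1-\eta)\partial_\eta .
\]
If $a$ and $b$ are any two of $1,t,\xi,\eta$, then $V_1\log(a-b)=-1$ and
$V_2\log(a-b)=1-a-b$. Also $V_1\log z=z^{-1}-1$ and $V_2\log z=1-z$ for $z=\xi,\eta$.
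As $\Phi$ and $\Psi$ are products of powers of these quantities, we read off
\begin{align*}
V_1\Phi&=\Bigl(1+\frac1{2\xi}-\frac1{2\eta}\Bigr)\Phi, & V_1\Psi&=\frac{1}{2\xi}\,\Psi,\\
V_2\Phi&=\bigl((\tfrac32-\ep)\xi+(\half+\ep)\eta-1\bigr)\Phi, & V_2\Psi&=\frac{\xi}{2}\,\Psi .
\end{align*}
Comparing coefficients of $\xi^{-i-1}\eta^j$ shows that $K_{ij}$ satisfies the two
linear relations below, where a prime denotes $d/dt$. The constant matrix
$\delta_{ij}$ satisfies them too, since it makes both right sides vanish. So they hold
for $M_{ij}$, whatever the value of $\lambda$:
\begin{align}
(1-t)M_{ij}'&=(i+\half)M_{i-1,j}-(j+\tfrac32)M_{i,j+1}-(i-j)M_{ij},\label{d1}\\
t(1-t)M_{ij}'&=(j-\half+\ep)M_{i,j-1}-(i+\half+\ep)M_{i+1,j}+(i-j)M_{ij}.\label{d2}
\end{align}
In the same way the equations for $\Psi$ give
\begin{equation}\label{du}
(1-t)u_i'=(i+\half)u_{i-1}-(i+1)u_i,\qquad
t(1-t)u_i'=-(i+\tfrac32)u_{i+1}+(i+1)u_i .
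\end{equation}
Thus, when $\ep=1$, the column $u$ obeys (\ref{d1}) and (\ref{d2}) as if it had the
label $j=-1$, except that the terms which shift the column are absent.

\section{The recurrence relation for $C_N^\pm(t)$}

Fix $N\ge1$ and $L>N+1$, and put $m=N-\ep$. Let $D_-$, $D$ and $D_+$ be the
determinants (\ref{finite}) for $N-1$, $N$ and $N+1$. The first row of $D$ has the
label $m$, and its first column of entries $M_{ij}$ has the label $N$. Let $D_r$ be
$D$ with row $m$ replaced by row $m-1$, let $D_c$ be $D$ with column $N$ replaced by
column $N-1$, and let $D_{rc}$ be $D$ with both replacements.

The four determinants $D,D_r,D_c,D_{rc}$ arise from $D_-$ by deleting one of the rows
$m-1,m$ and one of the columns $N-1,N$. Deleting both rows and both columns gives
$D_+$. The Desnanot--Jacobi identity for these rows and columns reads
\begin{equation}\label{DJ}
D\,D_{rc}-D_r\,D_c=D_-\,D_+ .
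\end{equation}

The derivative of a determinant is the sum of the derivatives of its entries times
their cofactors. When we insert (\ref{d1}) or (\ref{d2}) in this sum, together with
the corresponding formula in (\ref{du}), three things happen.
\begin{itemize}
\item The terms with a shifted index add up to determinants in which one row, or one
column of $M$, has been replaced by its neighbour. Such a determinant vanishes if
that neighbour is already present.
\item Shifting the last row or the last column from $L$ to $L+1$ leaves a bottom row
with no entry $M_{ii}$. By (\ref{order}) the resulting determinant is $O(t^{L+1})$.
\item The factors $i-j$ multiply the determinant by the sum of its row labels minus
the sum of its column labels. This number is $\ep N$ for $D$ and $\ep N-1$ for $D_r$.
\end{itemize}
Applying (\ref{d1}) to $D$, and (\ref{d2}) to $D$ and $D_r$, we therefore have,
modulo $t^{L+1}$,
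\begin{align}
(1-t)D'&\equiv(m+\half)D_r-\ep N D,\label{e1}\\
t(1-t)D'&\equiv(N-\half+\ep)D_c+\ep N D,\label{e2}\\
t(1-t)D_r'&\equiv(N-\half+\ep)D_{rc}-(N-\half)D+(\ep N-1)D_r .\label{e3}
\end{align}
The middle term in (\ref{e3}) comes from shifting row $m-1$ back to row $m$.

Multiply (\ref{e3}) by $D$, subtract (\ref{e2}) multiplied by $D_r$, and use
(\ref{DJ}):
\[
t(1-t)(D_r'D-D_rD')+D_rD+(N-\half)D^2\equiv(N-\half+\ep)\,D_-D_+ .
\]
Now multiply by $m+\half$ and eliminate $D_r$ by (\ref{e1}). This is allowed because
$t\,d/dt$ preserves the congruences. Since $\ep$ is $0$ or $1$,
\[
(m+\half)(N-\half+\ep)=N^2-\tfrac14,\qquad
\ep N+(m+\half)(N-\half)=N^2-\tfrac14+\tfrac{\ep}{2},
\]
and the result is
\[
(1-t)^2\bigl(tDD''-tD'^2+DD'\bigr)+\bigl(N^2-\tfrac14+\tfrac{\ep}{2}\bigr)D^2
\equiv\bigl(N^2-\tfrac14\bigr)D_-D_+ .
\]
By (\ref{finite}) the same relation holds for $\tau_{N-1},\tau_N,\tau_{N+1}$ modulo
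$t^L$. As $L$ is arbitrary and these functions are holomorphic in $|t|<1$, it holds
exactly. After division by $\tau_N^2$ it becomes
\begin{equation}\label{todatau}
(1-t)^2\frac{d}{dt}\Bigl(t\frac{d}{dt}\log\tau_N\Bigr)+N^2-\frac14+\frac{\ep}{2}
=\Bigl(N^2-\frac14\Bigr)\frac{\tau_{N+1}\tau_{N-1}}{\tau_N^2}.
\end{equation}

It remains to restore the prefactor in (\ref{Ctau}). It cancels from the ratio on the
right of (\ref{todatau}). The operator $(1-t)^2\frac{d}{dt}\,t\,\frac{d}{dt}$ sends
$\log t$ to $0$ and $\log(1-t)$ to $-1$, so it sends the logarithm of the prefactor to
$-\frac14+\frac{\ep}{2}$. Thus (\ref{todatau}) is (\ref{toda}) multiplied by
$(1-t)^2$. The same calculation without the division by $\tau_N^2$ covers the zeros
of $C_N^\pm$; for $\ep=1$ and $\lambda=0$ that form is trivial, since $C_N^+$ vanishes
identically. This completes the proof.

\section{Conclusions and outlook}

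We have derived the Toda-type relation (\ref{toda}) from the integrals (\ref{ff})
alone. The argument shows why $\lambda$ is absent from the relation: it enters only
through a linear combination of two solutions, $\delta_{ij}$ and $K_{ij}$, of the
linear system (\ref{d1})--(\ref{d2}). The constant $N^2-\frac14$ is the product of two
coefficients of that system, so no expansion at $t=0$ is needed to identify it.

We have not treated the theta function formulae for $C_0^\pm$ and $C_1^\pm$, or the
conjectured formula for the nearest-neighbour row correlation, which are also given in
\cite{MG}. None of them is needed for (\ref{toda}). Section 4 relies on $\phi$ having
just one moving branch point, so a recurrence for the row correlations would
presumably need a further idea.

\begin{thebibliography}{99}

\bibitem{On} L. Onsager, Crystal statistics I, Phys. Rev. 65 (1944) 117--149.

\bibitem{Ya} C.N. Yang, The spontaneous magnetization of a two-dimensional Ising
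model, Phys. Rev. 85 (1952) 808--816.

\bibitem{WMTB} T.T. Wu, B.M. McCoy, C.A. Tracy and E. Barouch, Spin-spin correlation
functions for the two-dimensional Ising model: exact theory in the scaling region,
Phys. Rev. B 13 (1976) 316--374.

\bibitem{JM} M. Jimbo and T. Miwa, Studies on holonomic quantum fields XVII, Proc.
Japan Acad. Ser. A 56 (1980) 405--410; 57 (1981) 347.

\bibitem{Hol} S. Boukraa, S. Hassani, J.-M. Maillard, B.M. McCoy, W.P. Orrick and
N. Zenine, Holonomy of the Ising model form factors, J. Phys. A 40 (2007) 75--111.

\bibitem{MG} V.V. Mangazeev and A.J. Guttmann, Form factor expansions in the 2D Ising
model and Painlev\'e VI, Nucl. Phys. B 838 (2010) 391--412, arXiv:1002.2480.

\bibitem{Ok} K. Okamoto, Studies on the Painlev\'e equations I, Ann. Mat. Pura Appl.
146 (1987) 337--381.

\bibitem{WF} N.S. Witte and P.J. Forrester, Fredholm determinant evaluations of the
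Ising model diagonal correlations and their $\lambda$ generalisation,
arXiv:1105.4389.

\bibitem{Mc} B.M. McCoy, Connection formulas for the $\lambda$ generalized Ising
correlation functions, arXiv:1902.08550.

\bibitem{LM} I. Lyberg and B.M. McCoy, Form factor expansion of the row and diagonal
correlation functions of the two dimensional Ising model, J. Phys. A 40 (2007)
3329--3346.

\bibitem{Bu} A.I. Bugrij, The correlation function in two dimensional Ising model on
the finite size lattice I, arXiv:hep-th/0011104.

\bibitem{GC} J.S. Geronimo and K.M. Case, Scattering theory and polynomials orthogonal
on the unit circle, J. Math. Phys. 20 (1979) 299--310.

\bibitem{BO} A. Borodin and A. Okounkov, A Fredholm determinant formula for Toeplitz
determinants, Integral Equations Operator Theory 37 (2000) 386--396.

\bibitem{TW} C.A. Tracy and H. Widom, On the diagonal susceptibility of the
two-dimensional Ising model, J. Math. Phys. 54 (2013) 123302.

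\bibitem{BOl} A. Borodin and G. Olshanski, Meixner polynomials and random partitions,
arXiv:math/0609806.

\bibitem{Da} G. Darboux, Le\c{c}ons sur la th\'eorie g\'en\'erale des surfaces,
vol.~II, Gauthier-Villars, Paris, 1889.

\bibitem{KMNOY} K. Kajiwara, T. Masuda, M. Noumi, Y. Ohta and Y. Yamada, Determinant
formulas for the Toda and discrete Toda equations, arXiv:solv-int/9908007.

\bibitem{MQR} K. Matetski, J. Quastel and D. Remenik, Polynuclear growth and the Toda
lattice, arXiv:2209.02643.

\bibitem{DS} D. Dai and H.-H. Sheng, Fredholm determinant solutions to the modified KP
hierarchy and 2D Toda lattice: isospectral and non-isospectral reductions,
arXiv:2609.37421.

\bibitem{CR} M. Cafasso and G. Ruzza, Integrable equations associated with the
finite-temperature deformation of the discrete Bessel point process,
arXiv:2207.01421.

\bibitem{ONGP} W.P. Orrick, B. Nickel, A.J. Guttmann and J.H.H. Perk, The
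susceptibility of the square lattice Ising model: new developments, J. Stat. Phys. 102
(2001) 795--841.

\end{thebibliography}

\end{document}
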